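\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the periodic Dirac operator]{A short proof of the absence of eigenvalues for the two-dimensional periodic Dirac operator with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Danilov's theorem that a two-dimensional periodic Dirac operator with bounded measurable leading coefficients and a complex matrix potential of relative bound zero has no eigenvalues. Estimates at large complex quasimomenta are replaced by a weak compactness argument. The oscillation needed for this argument is obtained from Bessel's inequality and the divergence of $\sum |N|^{-2}$ over the plane lattice.
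\end{abstract}

\maketitle

\section*{Introduction}

Write $\widehat I$ for the identity matrix of order two, and let
$$
\widehat\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\widehat\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\widehat\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Given a lattice $\Lambda\subset\R^2$, we say that a $\Lambda$-periodic function $W\in L^2_{\rm loc}(\R^2;\C)$ is of class $\mathbb L_\Lambda$ if for each $\varepsilon>0$ it obeys a bound
\begin{equation}\label{class}
\|W\varphi\|_{L^2(\R^2)}\le\varepsilon\|\nabla\varphi\|_{L^2(\R^2)}+C_\varepsilon\|\varphi\|_{L^2(\R^2)},\qquad \varphi\in H^1(\R^2).
\end{equation}
We study the operator
\begin{equation}\label{op}
\widehat{\mathcal D}+\widehat V=-i\sum_{j=1}^2(h_{j1}\widehat\sigma_1+h_{j2}\widehat\sigma_2)\,\partial_j+V^{(0)}\widehat I+\sum_{l=1}^3V^{(l)}\widehat\sigma_l,
\qquad \partial_j=\frac{\partial}{\partial x_j},
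\end{equation}
defined on $H^1(\R^2;\C^2)\subset L^2(\R^2;\C^2)$. Our purpose is to give a new proof of the following result of Danilov \cite[Theorem 0.1]{D}.

\begin{theorem}\label{main}
Assume that the functions $h_{jl}\in L^\infty(\R^2;\R)$ are $\Lambda$-periodic, that $h_{11}h_{22}-h_{12}h_{21}\ge\delta$ a.e. for a constant $\delta>0$, and that $V^{(0)},\dots,V^{(3)}\in\mathbb L_\Lambda$. Then no $\lambda\in\C$ is an eigenvalue of the operator \eqref{op}.
\end{theorem}

In the selfadjoint case, general Floquet theory \cite{K} then shows that the spectrum is absolutely continuous.

For constant $h_{jl}$, continuous electric and small magnetic potentials were treated in \cite{D90}. Potentials in $L^q_{\rm loc}$, $q>2$, of arbitrary size were allowed by Danilov \cite{D99} and by Birman and Suslina \cite{BS}, the latter building on their work on the magnetic Schr\"odinger operator, begun in \cite{BS97}. Smooth variable coefficients were considered by Morame \cite{M}. Bounded measurable coefficients appear in \cite{D01,D02}, with stronger assumptions on the potential than those above. For related problems, see the survey \cite{K16}.

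The only approach to the full Theorem \ref{main} known to us is that of \cite{D}. It establishes a lower bound for the operator at large complex quasimomenta by decomposing the frequency lattice into many zones and estimating their interactions. The main interaction is controlled by Wiener's theorem, which requires the level sets of an isothermal coordinate to have measure zero. This fact, the existence of the coordinate, and a weighted estimate for the gauge functions are imported from \cite{D01,D02}.

From \cite{D} we keep the framework: Thomas' complex quasimomenta \cite{T}, the splitting of the magnetic potential into a bounded and a small part, and the exponential substitution that removes the bounded part and makes the coupling terms oscillate. Periodic isothermal coordinates were also used in \cite{KL,SS}, and we solve the Beltrami equation by Bojarski's Neumann series \cite{B}. For constant coefficients, multiplication of the potentials by characters of the dual lattice and weak continuity with respect to the potentials occur in Schmidt's study of Fermi curves \cite{S}; see also \cite{BPP}.

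The simplification comes from two observations. First, no lower bound is needed. The potential is a compact operator from $H^1$ to $L^2$ on the period cell, so it is enough that the oscillating factors tend weakly to zero along one sequence. Second, these factors are orthonormal with respect to a Jacobian weight, and Bessel's inequality produces such a sequence without any information on the zeros of the weight. Thus the frequency decomposition, Wiener's theorem, the study of level sets, and the weighted estimate all disappear. We make no quasiconformal change of variables and use no unique continuation theorem. The quantitative bound \cite[Theorem 1.2]{D}, an intermediate step of the original proof, is not reproved.

Apart from basic functional analysis and the Sobolev, Rellich, and Riesz--Thorin theorems, we use two textbook results: the analytic Fredholm theorem and the $L^p$-boundedness of the periodic Beurling transform. Both are stated where they are applied.

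\section{Notation and reduction of the main theorem}

A linear change of variables with positive determinant preserves the hypotheses, so we take $\Lambda=\Z^2$. From now on, ``periodic'' refers to this lattice, $\mathbb L=\mathbb L_{\Z^2}$, $K=[0,1)^2$, and $\|\cdot\|$ is the norm of $L^2(K)$. We write $(k,x)=k_1x_1+k_2x_2$, also for complex $k$, and
$$
\widehat f(N)=\int_Kf\,e^{-2\pi i(N,x)}dx,\qquad N\in\Z^2.
$$
A formula containing $\pm$ and $\mp$ is asserted for both choices of sign.

Let $z=x_1+ix_2$, $\partial=\frac12(\partial_1-i\partial_2)$, and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Then $\sum_j(h_{j1}+ih_{j2})\partial_j=\alpha\bar\partial+\beta\partial$, where
$$
\alpha=h_{11}+h_{22}+i(h_{12}-h_{21}),\qquad \beta=h_{11}-h_{22}+i(h_{12}+h_{21}).
$$
Since $|\alpha|^2-|\beta|^2=4(h_{11}h_{22}-h_{12}h_{21})\ge4\delta$, the function $1/\alpha$ is bounded, and $\mu=-\beta/\alpha$ satisfies $q:=\|\mu\|_{L^\infty}<1$. Put
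$$
L_+=\bar\partial-\mu\partial,\qquad L_-=\partial-\bar\mu\bar\partial,\qquad\text{so that}\quad L_-\bar f=\overline{L_+f}.
$$
For $\varphi=(\varphi_+,\varphi_-)$, the equation $(\widehat{\mathcal D}+\widehat V)\varphi=\lambda\varphi$ becomes
\begin{equation}\label{sys}
L_\pm\varphi_\pm+A_\pm\varphi_\pm+B_\pm\varphi_\mp=0,
\end{equation}
where, with $\alpha_+=\alpha$ and $\alpha_-=\bar\alpha$,
$$
A_\pm=i\alpha_\pm^{-1}(V^{(1)}\pm iV^{(2)}),\qquad B_\pm=i\alpha_\pm^{-1}(V^{(0)}\mp V^{(3)}-\lambda).
$$
These coefficients lie in $\mathbb L$, because $\mathbb L$ is a linear space that contains $1$ and is stable under multiplication by bounded periodic functions.

For $k\in\C^2$ we define
$$
H_k=\{u\in H^1_{\rm loc}(\R^2):\ u(x+m)=e^{i(k,m)}u(x)\ \text{ for all }m\in\Z^2\}.
$$
We single out $k^*=(\pi,0)$ and the Hilbert space $H=H_{k^*}$, with the norm of $H^1(K)$.

\begin{lemma}\label{inv}
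The operators $L_\pm:H\to L^2(K)$ are isomorphisms.
\end{lemma}

\begin{proof}
The functions $e^{i(\xi,x)}$, $\xi\in k^*+2\pi\Z^2$, form an orthogonal basis in both spaces. Each of $\partial$, $\bar\partial$ multiplies $e^{i(\xi,x)}$ by a number of modulus $|\xi|/2\ge\pi/2$. Hence $\partial,\bar\partial:H\to L^2(K)$ are isomorphisms, and $U=\partial\bar\partial^{-1}$ is unitary in $L^2(K)$. Now $L_+=(I-\mu U)\bar\partial$, $L_-=(I-\bar\mu U^{-1})\partial$, and $q<1$.
\end{proof}

\begin{lemma}\label{comp}
Multiplication by $W\in\mathbb L$ is a compact operator from $H$ to $L^2(K)$. The norm of $W{\bf 1}_{\{|W|>t\}}:H\to L^2(K)$ tends to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega=(-1,2)^2$, and take $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $K$. Applying \eqref{class} to $\eta u$, we get
\begin{equation}\label{loc}
\|Wu\|\le\varepsilon\|\nabla u\|_{L^2(\Omega)}+C'_\varepsilon\|u\|_{L^2(\Omega)},\qquad u\in H^1(\Omega).
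\end{equation}
If $u_n\to0$ weakly in $H$, then $u_n$ is bounded in $H^1(\Omega)$ and tends to zero in $L^2(\Omega)$ by Rellich's theorem. As $\varepsilon$ is arbitrary, $\|Wu_n\|\to0$, which proves compactness. The projections ${\bf 1}_{\{|W|>t\}}$ tend to zero strongly in $L^2(K)$, hence uniformly on the precompact set $\{Wu:\|u\|_H\le1\}$.
\end{proof}

Let $\Sigma$ be the set of those $k\in\C^2$ for which \eqref{sys} has a nonzero solution in $H_k\times H_k$.

\begin{theorem}\label{one}
If $A_\pm,B_\pm\in\mathbb L$, then $\Sigma\ne\C^2$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{one}]
This is Thomas' argument. The substitution $\varphi_\pm=e^{i(k-k^*,x)}L_\pm^{-1}f_\pm$ turns the system \eqref{sys} in $H_k\times H_k$ into an equation $(I+Q(k))f=0$ in $L^2(K;\C^2)$. The operator $Q(k)$ is affine in $k$ and is compact by Lemma \ref{comp}. In particular, $\Sigma$ is closed.

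The analytic Fredholm theorem \cite[Theorem VI.14]{RS} says that, for an entire family of compact operators $Q(\zeta)$, $\zeta\in\C$, the operator $I+Q(\zeta)$ is invertible either nowhere or outside a discrete set. Take $k^0\notin\Sigma$. Then $(k_1,k_2^0)\notin\Sigma$ for all but countably many $k_1\in\R$. For each such $k_1$, we have $(k_1,k_2)\notin\Sigma$ for all but countably many $k_2\in\R$. By Fubini's theorem, $\Sigma\cap\R^2$ has measure zero.

Let $\varphi\in H^1(\R^2;\C^2)$ solve \eqref{sys}. For every disk $D$, the Fourier series in $k$
$$
\varphi^k=\sum_{m\in\Z^2}e^{-i(k,m)}\varphi(\cdot+m)
$$
converges in $L^2(2\pi K;H^1(D;\C^2))$. Each term solves \eqref{sys}, and by \eqref{loc} the left-hand side of \eqref{sys} is continuous from $H^1_{\rm loc}$ to $L^2_{\rm loc}$. So for a.e. real $k$ the function $\varphi^k$ is a solution in $H_k\times H_k$. Hence $\varphi^k=0$ for a.e. $k$, and $\varphi=(2\pi)^{-2}\int_{2\pi K}\varphi^k\,dk=0$.
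\end{proof}

It remains to prove Theorem \ref{one}. The functions used in the exponential substitution are constructed in \S\,2. In \S\,3 we derive Theorem \ref{one} from Theorem \ref{osc} on oscillating factors, and \S\,4 contains the proof of the latter.

\section{Properties of the operators $L_\pm$}

The periodic Beurling transform $S$ is defined by
$$
\widehat{Sg}(0)=0,\qquad \widehat{Sg}(N)=\frac{N_1-iN_2}{N_1+iN_2}\,\widehat g(N),\quad N\ne0.
$$
It is bounded in $L^p(K)$ for $1<p<\infty$ (the Calder\'on--Zygmund theorem; see \cite[Chapter VII, \S\,3]{SW}), and its norm in $L^2(K)$ is $1$. By the Riesz--Thorin theorem, we can fix $p>2$ such that $q\|S\|_{L^p\to L^p}<1$.

Let $\mathcal A$ be the space of functions $\Phi=\Phi^\circ+\psi$, where $\Phi^\circ(x)=c_1x_1+c_2x_2$ with $c_j\in\C$, and $\psi\in W^{1,p}_{\rm loc}(\R^2)$ is periodic. We call $\Phi^\circ$ the linear part of $\Phi$. By the Sobolev embeddings, every $\Phi\in\mathcal A$ is continuous, and $u\nabla\Phi\in L^2_{\rm loc}$ for $u\in H^1_{\rm loc}\subset L_{\rm loc}^{2p/(p-2)}$. Therefore multiplication by $e^{\Phi}$ is a bijection of $H^1_{\rm loc}$, and
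\begin{equation}\label{gauge}
L_\pm(e^\Phi u)=e^\Phi(L_\pm u+uL_\pm\Phi),\qquad e^\Phi H=H_{k^*+\varkappa}\ \text{ if }\Phi^\circ=i(\varkappa,x).
\end{equation}

Write $\{F,G\}=\partial_1F\,\partial_2G-\partial_2F\,\partial_1G$. Then
\begin{equation}\label{jac}
\int_K\{F,G\}\,dx=\{F^\circ,G^\circ\},\qquad F,G\in\mathcal A.
\end{equation}
Indeed, the bracket of a linear and a periodic function has mean zero, since derivatives of periodic functions do. If both $F$ and $G$ are periodic, then each of the two products in $\{F,G\}$ has mean $4\pi^2\sum_NN_1N_2\widehat F(N)\widehat G(-N)$.

\begin{lemma}\label{solve}
For every bounded periodic $f$ and every $s\in\C$, the equation $L_+\Phi=f$ has a solution $\Phi\in\mathcal A$ with $\Phi^\circ=sz+\tau\bar z$ for some $\tau\in\C$.
\end{lemma}

\begin{proof}
The choice of $p$ allows us to define $g=(I-\mu S)^{-1}(f+s\mu)\in L^p(K)$. Put $\tau=\widehat g(0)$, and use Fourier series to find a periodic $\psi\in H^1_{\rm loc}$ with $\bar\partial\psi=g-\tau$. Then $\partial\psi=Sg$, so $\psi\in W^{1,p}_{\rm loc}$. For $\Phi=sz+\tau\bar z+\psi$ we obtain $L_+\Phi=g-\mu(s+Sg)=f$.
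\end{proof}

Taking $f=0$ and $s=1$, we fix a function $Z\in\mathcal A$ with
$$
L_+Z=0,\qquad L_-\overline Z=0,\qquad Z^\circ=z+\tau\bar z.
$$

\begin{lemma}\label{coord}
There are real linear combinations $y_1,y_2$ of ${\rm Re}\,Z$ and ${\rm Im}\,Z$, and a constant $C>0$, such that
\begin{equation}\label{y}
y_1^\circ=x_1,\qquad y_2^\circ=x_2,\qquad |\nabla y_1|^2+|\nabla y_2|^2\le C\{y_1,y_2\}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Since $|\bar\partial Z|\le q|\partial Z|$, we have
\begin{equation}\label{dist}
\{{\rm Re}\,Z,{\rm Im}\,Z\}=|\partial Z|^2-|\bar\partial Z|^2\ge(1-q^2)|\partial Z|^2\ge\tfrac14(1-q^2)|\nabla Z|^2.
\end{equation}
As $Z$ is not constant, \eqref{jac} and \eqref{dist} show that the real linear map $T=Z^\circ:\R^2\to\C\cong\R^2$ has positive determinant. Put $(y_1,y_2)=T^{-1}Z$. Then $y_l^\circ=x_l$, $|\nabla y_l|\le\|T^{-1}\|\,|\nabla Z|$, and $\{y_1,y_2\}=\{{\rm Re}\,Z,{\rm Im}\,Z\}/\det T$. Thus \eqref{y} follows from \eqref{dist}.
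\end{proof}

\section{Proof of Theorem \ref{one}}

With $y=(y_1,y_2)$ as in Lemma \ref{coord}, consider the functions
$$
e_N(x)=e^{2\pi i(N,\,y(x))},\qquad N\in\Z^2.
$$
They are periodic and belong to $\mathcal A$. Moreover, $|e_N|=1$ and $e_{-N}=\overline{e_N}$.

\begin{theorem}\label{osc}
There is a sequence $N(n)\in\Z^2$ such that $\int_Ke_{\pm N(n)}f\,dx\to0$ as $n\to\infty$ for every $f\in L^1(K)$.
\end{theorem}

We assume this for the moment; it is proved in \S\,4.

Put $A'_\pm=A_\pm{\bf 1}_{\{|A_\pm|>t\}}$. By Lemmas \ref{inv} and \ref{comp}, we can fix $t$ so large that the bounded inverses
$$
R_\pm=(L_\pm+A'_\pm)^{-1}:L^2(K)\to H
$$
exist. The functions $A'_\pm-A_\pm$ are bounded, so Lemma \ref{solve} and complex conjugation give $\Phi_\pm\in\mathcal A$ with
\begin{equation}\label{phi}
L_\pm\Phi_\pm=A'_\pm-A_\pm.
\end{equation}
These equations remain true if a multiple of $Z$ is added to $\Phi_+$ and a multiple of $\overline Z$ to $\Phi_-$. We use this freedom twice.

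First, by Lemma \ref{coord}, the linear parts of $Z$ and $\overline Z$ span all linear functions. So we may arrange that $\Phi_+^\circ=\Phi_-^\circ$. Then $\Phi_+-\Phi_-$ is periodic and bounded, and
$$
W_\pm:=B_\pm e^{\Phi_\mp-\Phi_\pm}\in\mathbb L.
$$

Second, for $N\in\Z^2$ the function $(N,y)$ is a real linear combination of ${\rm Re}\,Z$ and ${\rm Im}\,Z$. Hence $2\pi i(N,y)=\zeta_NZ-\overline{\zeta_NZ}$ for some $\zeta_N\in\C$. The functions
$$
\Phi_+^N=\Phi_++\zeta_NZ,\qquad \Phi_-^N=\Phi_-+\overline{\zeta_NZ}
$$
satisfy \eqref{phi}, and $B_\pm e^{\Phi^N_\mp-\Phi^N_\pm}=e_{\mp N}W_\pm$. Their linear parts differ by $2\pi i(N,x)$, while $H_k=H_{k+2\pi N}$. Therefore, by \eqref{gauge}, both $e^{\Phi_+^N}$ and $e^{\Phi_-^N}$ map $H$ onto the same space $H_k$, with $k\in\C^2$ depending on $N$. The substitution $\varphi_\pm=e^{\Phi^N_\pm}u_\pm$ turns the system \eqref{sys} in $H_k\times H_k$ into
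$$
(L_\pm+A'_\pm)u_\pm+e_{\mp N}W_\pm u_\mp=0,\qquad u_\pm\in H.
$$
Here only the factors $e_{\mp N}$ depend on $N$.

Suppose that $\Sigma=\C^2$. Then the last system has a nonzero solution for every $N$. Along the sequence of Theorem \ref{osc}, we get $u^n_\pm\in H$ with
\begin{equation}\label{fix}
u_\pm^n=-R_\pm\bigl(e_{\mp N(n)}W_\pm u^n_\mp\bigr),\qquad \|u^n_+\|_H+\|u^n_-\|_H=1.
\end{equation}
Passing to a subsequence, assume that $u^n_\pm\to u_\pm$ weakly in $H$. By Lemma \ref{comp},
\begin{equation}\label{strong}
\|W_\pm u^n_\mp-W_\pm u_\mp\|\to0.
\end{equation}
For any $g\in L^2(K)$, Theorem \ref{osc} with $f=gW_\pm u_\mp$, together with \eqref{strong}, gives
$$
\int_Kg\,e_{\mp N(n)}W_\pm u^n_\mp\,dx\to0.
$$
Thus the argument of $R_\pm$ in \eqref{fix} tends weakly to zero, and so does $u^n_\pm$. This means that $u_+=u_-=0$. Now \eqref{fix} and \eqref{strong} yield
$$
\|u^n_\pm\|_H\le\|R_\pm\|_{L^2\to H}\,\|W_\pm u^n_\mp\|\to0,
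$$
contrary to the normalization in \eqref{fix}. Hence $\Sigma\ne\C^2$.\qed

\section{Proof of Theorem \ref{osc}}

Put $J=\{y_1,y_2\}\in L^1(K)$. By \eqref{y} and \eqref{jac}, we have $J\ge0$ and $\int_KJ\,dx=1$. The chain rule gives
$$
\{e_N,y_2\}=2\pi iN_1e_NJ,\qquad \{y_1,e_N\}=2\pi iN_2e_NJ.
$$
Since $e_N$ is periodic, both brackets have mean zero by \eqref{jac}. Therefore
\begin{equation}\label{orth}
\int_Ke_NJ\,dx=0,\qquad N\ne0.
\end{equation}
As $e_N\overline{e_{N'}}=e_{N-N'}$, the functions $\sqrt J\,e_N$, $N\in\Z^2$, are orthonormal in $L^2(K)$.

By \eqref{y}, we can write $\partial_jy_l=b_{jl}\sqrt J$ with real functions $b_{jl}$ satisfying $\sum_{j,l}b_{jl}^2\le C$ (put $b_{jl}=0$ where $J=0$). Fix $M\in\Z^2\setminus\{0\}$ and an index $j$ with $M_j\ne0$. Taking the $M$th Fourier coefficient of the identity $\partial_je_N=2\pi i\,e_N\sum_lN_l\,\partial_jy_l$, we find
$$
M_j\,\widehat{e_N}(M)=\sum_{l=1}^2N_l\int_K\sqrt J\,e_N\;b_{jl}\,e^{-2\pi i(M,x)}dx.
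$$
Since $|M_j|\ge1$, the Cauchy--Schwarz and Bessel inequalities imply
$$
\sum_{N\ne0}\frac{|\widehat{e_N}(M)|^2}{|N|^2}
\le\sum_{l=1}^2\sum_{N}\Bigl|\int_K\sqrt J\,e_N\;b_{jl}\,e^{-2\pi i(M,x)}dx\Bigr|^2
\le\sum_{l=1}^2\|b_{jl}\|^2\le C.
$$
Consequently, for every positive integer $n$,
$$
\sum_{N\ne0}\frac1{|N|^2}\sum_{0<|M|\le n}|\widehat{e_N}(M)|^2<\infty,
\qquad\text{whereas}\qquad
\sum_{N\in\Z^2\setminus\{0\}}\frac1{|N|^2}=\infty.
$$
So there is $N(n)\ne0$ for which the inner sum is less than $1/n$.

Pass to a subsequence along which $e_{N(n)}$ converges weakly$^*$ in $L^\infty(K)$ to a function $w$. By construction, $\widehat w(M)=0$ for all $M\ne0$, so $w$ is a constant. By \eqref{orth},
$$
w=\int_KwJ\,dx=\lim_{n\to\infty}\int_Ke_{N(n)}J\,dx=0.
$$
This is the assertion for $e_{N(n)}$, and complex conjugation gives it for $e_{-N(n)}$. The proof of Theorem \ref{osc}, and with it that of Theorems \ref{one} and \ref{main}, is complete.\qed

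\begin{thebibliography}{99}

\bibitem{D} L. I. Danilov, {\it Absence of eigenvalues for the generalized two-dimensional periodic Dirac operator}, Algebra i Analiz {\bf 17} (2005), no. 3, 47--80; English transl., St. Petersburg Math. J. {\bf 17} (2006), no. 3, 409--433; arXiv:math-ph/0703029.

\bibitem{K} P. Kuchment, {\it Floquet theory for partial differential equations}, Birkh\"auser, Basel, 1993.

\bibitem{D90} L. I. Danilov, {\it On the spectrum of the Dirac operator in $\R^n$ with periodic potential}, Theoret. and Math. Phys. {\bf 85} (1990), no. 1, 1039--1048.

\bibitem{D99} L. I. Danilov, {\it On the spectrum of the two-dimensional periodic Dirac operator}, Theoret. and Math. Phys. {\bf 118} (1999), no. 1, 1--11.

\bibitem{BS} M. Sh. Birman and T. A. Suslina, {\it The periodic Dirac operator is absolutely continuous}, Integral Equations Operator Theory {\bf 34} (1999), 377--395.

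\bibitem{BS97} M. Sh. Birman and T. A. Suslina, {\it Two-dimensional periodic magnetic Hamiltonian is absolutely continuous}, St. Petersburg Math. J. {\bf 9} (1998), no. 1, 21--32.

\bibitem{M} A. Morame, {\it Absence of singular spectrum for a perturbation of a two-dimensional Laplace--Beltrami operator with periodic electro-magnetic potential}, J. Phys. A {\bf 31} (1998), 7593--7601.

\bibitem{D01} L. I. Danilov, {\it On absolute continuity of the spectrum of periodic Schr\"odinger and Dirac operators. II}, manuscript deposited at VINITI, no. 916-B2001, 2001 (in Russian).

\bibitem{D02} L. I. Danilov, {\it On the spectrum of two-dimensional periodic Schr\"odinger and Dirac operators}, Izv. Inst. Mat. i Inform. Udmurt. Univ. (2002), no. 3 (26), 3--98 (in Russian).

\bibitem{K16} P. Kuchment, {\it An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. {\bf 53} (2016), no. 3, 343--414.

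\bibitem{T} L. E. Thomas, {\it Time dependent approach to scattering from impurities in a crystal}, Commun. Math. Phys. {\bf 33} (1973), 335--343.

\bibitem{KL} P. Kuchment and S. Levendorski\u{\i}, {\it On the structure of spectra of periodic elliptic operators}, Trans. Amer. Math. Soc. {\bf 354} (2002), no. 2, 537--569.

\bibitem{SS} E. Shargorodsky and A. V. Sobolev, {\it Quasiconformal mappings and periodic spectral problems in dimension two}, J. Anal. Math. {\bf 91} (2003), 67--103.

\bibitem{B} B. V. Bojarski, {\it Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients}, Mat. Sb. {\bf 43 (85)} (1957), 451--503 (in Russian).

\bibitem{S} M. U. Schmidt, {\it A proof of the Willmore conjecture}, preprint, 2002, arXiv:math/0203224.

\bibitem{BPP} C. Bohle, F. Pedit, and U. Pinkall, {\it The spectral curve of a quaternionic holomorphic line bundle over a 2-torus}, 2009, arXiv:0904.2475.

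\bibitem{RS} M. Reed and B. Simon, {\it Methods of modern mathematical physics. I. Functional analysis}, Academic Press, New York, 1980.

\bibitem{SW} E. M. Stein and G. Weiss, {\it Introduction to Fourier analysis on Euclidean spaces}, Princeton Univ. Press, Princeton, NJ, 1971.

\end{thebibliography}
\end{document}
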